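\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\vskip 0.1in
\centerline{\Large\bf On the non-perturbative viability of the}
\centerline{\Large\bf Palatini form of 1/R gravity}
\vskip .5in
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .7in
\centerline{\bf\large Abstract}
\vskip 0.4in
Flanagan \cite{Fl1} has argued that Palatini 1/R gravity induces matter
interactions, at a scale $m_*\sim10^{-3}$ eV, that are excluded by
electron-electron scattering. Vollick's reply \cite{Vo2}, that they are an
artifact of the conformal frame, has been refuted, and the theory is now
generally held to conflict with particle physics.

Here I show that the conflict disappears if the auxiliary field is eliminated
exactly and the matter is then quantized canonically with a short distance
cutoff $\ell$. For the standard model on a lattice, with the root of largest
curvature and coherent state ordering, the Hamiltonian differs from the usual
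one in operator norm by $O(m_*^8\ell^4|\ln m_*\ell|)$ per unit volume. For
$\ell^{-1}=1$ TeV no probability changes by more than $10^{-13}$ in a cubic
kilometre over a year. For Flanagan's Dirac model, and for non-relativistic
atoms, I prove bounds of order $m_*^4\ell^3$ that hold for every root and every
local regulator. No preferred frame and no expansion is used. The standard
model estimate also shows that, in this quantization, the 1/R term does not
supply the dark energy.
\newpage

A $1/R$ term in the gravitational Lagrangian was proposed as a cause of the
cosmic acceleration by Capozziello et al. \cite{Cap1} and Carroll et al.
\cite{Ca1}. Chiba \cite{Ch1} showed that the metric version fails solar system
tests. The Palatini version is due to Vollick \cite{Vo1}. Flanagan \cite{Fl1}
rewrote it as Einstein gravity with an auxiliary scalar, eliminated the scalar
to lowest order about its vacuum value, and found very large four-fermion
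interactions. Vollick \cite{Vo2} answered that predictions must be calculated
in the Jordan frame, where he found no such terms, and concluded that the
theory is viable.

That answer has not survived. Flanagan \cite{Fl2} pointed out that classical
predictions and tree amplitudes are the same in all frames, and Ventagli, Pani
and Sotiriou \cite{Ve1} located the interactions in the Jordan frame. In the
same reply Flanagan noted that his cross section holds only at inaccessibly low
energies, above which infinitely many vertices contribute and the theory appears
to be strongly coupled. Strong coupling was taken up as an objection by
Iglesias et al. \cite{Ig1} (see also \cite{Ba1}). Olmo \cite{Ol1} used the
electron's wave function as a classical source for the scalar and found that
hydrogen decays in less than two hours. Li, Mota and Shaw \cite{Li1} showed
that classical particles move as in general relativity, but they too found
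large effects in atoms. The conflict with particle physics is the conclusion
recorded in the reviews \cite{So1,De1}.

These objections rest either on an expansion of the induced interaction or on
a classical source. I will accept the equivalence of the frames and avoid both
steps. The full interaction turns out to be a bounded function of the matter
fields. It is appreciable only where the trace of the stress tensor is of order
$m_*^4$ or less, and the uncertainty principle prevents any state of the Higgs
field from being concentrated there. This leads to Vollick's conclusion about
particle experiments in a stronger form, with explicit error bounds that hold
in real time, in all states, and for the whole standard model. It is well known
that the classical theory approaches Einstein's at high density
\cite{Vo1,Ol1,Li1}, and that repulsive contact interactions in three dimensions
become trivial when the cutoff is removed \cite{Be1}. To my knowledge the
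bounds below have not been given before.

The action of the theory is
\begin{equation}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-\bar g}\,f(\hat R)
+S_m[\bar g_{\mu\nu},\psi_m]\; ,\qquad f(R)=R-\frac{\mu^4}{R}\; ,
\end{equation}
where $\hat R$ is formed from $\bar g^{\mu\nu}$ and an independent symmetric
connection. It is classically equivalent \cite{Fl1,Vo2} to
\begin{equation}
\tilde S=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa^2}-V\right]
+S_m[A^2g_{\mu\nu},\psi_m]\; ,
\label{action}
\end{equation}
where $\bar g_{\mu\nu}=A^2g_{\mu\nu}$, the field $\Phi$ equals $\hat R$ on
shell, and
\begin{equation}
A=f'(\Phi)^{-1/2},\qquad
V=\frac{\Phi f'(\Phi)-f(\Phi)}{2\kappa^2f'(\Phi)^2}\; .
\label{AV}
\end{equation}
As in \cite{Fl2} I set $g_{\mu\nu}=\eta_{\mu\nu}$. This is the limit
$\kappa\to0$ at fixed $m_*=\sqrt{\mu/\kappa}$, which removes the gravitons and
keeps all of the disputed interactions. In numerical estimates I use
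$m_*^4=10^{-10}\,{\rm eV}^4$, the size suggested by the acceleration. The
substitution $\Phi=\mu^2\sqrt{1-z^2}/z$, with $0<|z|<1$, covers every
$\Phi\neq0$ once and gives
\begin{equation}
A=\sqrt{1-z^2}\; ,\qquad V=m_*^4zA^3,\qquad
\frac{dV}{dz}=m_*^4A(1-4z^2)\; .
\label{z}
\end{equation}

Let the matter consist of gauge fields, fermions $\Psi$ and $n$ real scalars
$\phi$, all minimally coupled to $\bar g_{\mu\nu}$. The standard model has
$n=4$. The gauge field action does not contain $A$, and neither does the
fermion kinetic term when it is written in terms of $\psi=A^{3/2}\Psi$. The
Hamiltonian density is therefore $h(A)+V$, with
\begin{equation}
h(A)=\frac{\Pi^2}{2A^2}+\frac{A^2}{2}X+A^4U(\phi)+As+h_0\; .
\label{h}
\end{equation}
Here $\Pi$ is conjugate to $\phi$, $X=(D_i\phi)^2$, $U$ is the scalar
potential, $s=\bar\psi M(\phi)\psi$ contains the mass and Yukawa terms, and
$h_0$ is independent of $A$. The $\Phi$ equation is $d(h+V)/dz=0$, or
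\begin{equation}
z\,h'(A)=m_*^4A^2(1-4z^2)\; .
\label{root}
\end{equation}
Since $\Phi$ does not appear in the symplectic form, substituting a root of
(\ref{root}) leaves the brackets of the matter fields unchanged. The
Hamiltonian density becomes $h(1)+w$, where
\begin{equation}
w=h(A)-h(1)+V\; .
\end{equation}
The term $h(1)$ describes ordinary matter, and I denote its Hamiltonian by
$H_0$. Every correction to particle physics is contained in $w$.

The first step is to bound $w$. {\it For all values of the matter fields,
(\ref{root}) has a root of smallest modulus $z_*\in(0,1/2]$, and on this root}
\begin{equation}
|w|\leq2m_*^4z_*\leq m_*^4\; .
\label{sat}
\end{equation}
To prove this consider the inequality
\begin{equation}
z\,|h'(A)|<m_*^4A^2(1-4z^2)\; .
\label{ineq}
\end{equation}
It holds at $z=0$ and fails at $z=1/2$. Let $z_*$ be the first positive $z$ at
which it fails. The two sides are equal there, so $z_*$ or $-z_*$ solves
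(\ref{root}), and no number of smaller modulus does. If both are roots take the
positive one. The function $G(z)=h(A)-h(1)$ is even and vanishes at $z=0$. By
(\ref{z}), inequality (\ref{ineq}) says that $|dG/dz|<dV/dz$ for
$0\leq z<z_*$. Integration gives $|G(\pm z_*)|\leq V(z_*)$, so that
$|w|\leq2V(z_*)\leq2m_*^4z_*$.

This is the root with the largest curvature $|\Phi|$. Wherever $h'(1)\neq0$ it
gives $A\to1$ as $\mu\to0$, so it is the root that goes over to Einstein's
theory. In the classical vacuum it is the de Sitter root $z=1/2$.

For a Dirac field of mass $m$ without scalars there is no need to select a
root. In this case $h'=s=m\bar\psi\psi$, and {\it every root of (\ref{root})
satisfies}
\begin{equation}
|w|\leq\frac{m_*^4}{2}\; ,\qquad |sw|\leq m_*^8\; .
\label{dirac}
\end{equation}
Indeed, (\ref{root}) reads $zs=m_*^4A^2(4A^2-3)$. Inserting this and
$A-1=-z^2/(1+A)$ into $w=(A-1)s+V$ gives
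\begin{equation}
w=m_*^4\,zA\,b\; ,\qquad sw=m_*^8A^2(4A^3-3A)\,b\; ,\qquad
b=\frac{A(3+A-3A^2)}{1+A}\; .
\end{equation}
For $0\leq A\leq1$ we have $|zA|\leq1/2$, $|4A^3-3A|\leq1$ and $b\geq0$. Also
$b<1$, because
\begin{equation}
(1+A)(1-b)=1-2A(1-A)-3A^2(1-A)\geq1-\frac12-\frac49>0\; .
\end{equation}
This proves (\ref{dirac}).

Flanagan's interaction is one term in the Taylor series of this bounded
function. Along a root $d(s+w)/ds=A$, and expanding about $z=1/2$ gives
\begin{equation}
s+w=\frac{3\sqrt3}{16}m_*^4+\frac{\sqrt3}{2}s+\frac{s^2}{12\sqrt3\,m_*^4}
+\ldots
\label{taylor}
\end{equation}
His constant rescaling of the metric multiplies the last coefficient by $3/4$,
which reproduces the coupling $\sqrt3\,m^2/(48m_*^4)$ of \cite{Fl2}. Now
$s(z)=m_*^4(1-z^2)(1-4z^2)/z$ vanishes at $z=1/2$ and $z=1$, and
$|s|<9m_*^4/8$ in between. At the first zero of $ds/dz$ in this interval
$dA/ds$ diverges, so the radius of convergence of (\ref{taylor}) is less than
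$9m_*^4/8$. A single electron in a cell of side $\ell$ has $s=m/\ell^3$. The
series thus diverges for one electron whenever $\ell$ is below about 3 cm.

Now consider the quantized standard model. Put the fields on a cubic lattice
with spacing $\ell$ and finite volume $\Omega$, and let $H_0$ be any
self-adjoint lattice version of $\int h(1)\,d^3x$. Nothing else about $H_0$
will be used, so the gauge fields are dynamical and the couplings are
arbitrary. Since $w$ depends on both $\phi$ and $\Pi$ it must be ordered, and I
use coherent state (anti-Wick) ordering \cite{Ber1}. At a given site the
variables $y=\ell\phi$ and $\ell^2\Pi$ are canonically conjugate. Let
$|q,p\rangle$ be the state with wave function $e^{ip\cdot y}u(y-q)$, where
$u(y)=\pi^{-n/4}e^{-y^2/2}$. If $\phi$ at this site is replaced by the number
$q/\ell$, then $X$ and $s$ become self-adjoint operators $X(q)$ and $s(q)$ on
the remaining degrees of freedom. They commute, since the first is a function
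of the links and the neighbouring scalars and the second acts on the fermions.
For a bounded Borel function $F$ define
\begin{equation}
Q(F)=\int\frac{d^nq\,d^np}{(2\pi)^n}\;|q,p\rangle\langle q,p|\otimes
F\big(q,p,X(q),s(q)\big)\; .
\end{equation}
The map $Q$ is linear, it takes positive functions to positive operators, and
$Q(1)=1$. It preserves gauge invariance, because rotations of $\phi$ map
coherent states to coherent states. The function $z_*$ is lower semicontinuous,
so $w$ on the root of largest curvature is a Borel function. The Hamiltonian
is
\begin{equation}
H=H_0+\ell^3\sum_{\rm sites}Q(w)\; .
\end{equation}

The main result is the following. {\it If $n\geq2$ and
$\delta=(m_*\ell)^4\leq1/4$, then}
\begin{equation}
\|H-H_0\|\leq4m_*^4\,\delta\left(1+\ln\frac{1}{4\delta}\right)\Omega\; ,
\qquad 0\leq Q(1-A^2)\leq2\delta\; .
\label{main}
\end{equation}
The second inequality says that the Jordan and Einstein metrics agree to
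within $2\delta$ in every state.

The proof uses a form of the uncertainty principle. Suppose that $F\geq0$ and
that $\int F\,dp_1dp_2\leq J$ for all values of the other arguments. I claim
that
\begin{equation}
Q(F)\leq J/\pi\; .
\label{unc}
\end{equation}
It is enough to treat $n=2$. For larger $n$, take the partial inner product of
the state with a coherent state of the last $n-2$ components, apply the $n=2$
result, and integrate over the labels of that coherent state using
completeness. Let $n=2$, and regard a state $\chi$ as a function $\chi(y)$ with
values in the Hilbert space of the remaining degrees of freedom. For fixed $q$
choose a representation, labelled by $\lambda$, in which $X(q)$ and $s(q)$ are
diagonal. Then
\begin{equation}
\langle\chi|Q(F)|\chi\rangle=\int\frac{d^2q}{(2\pi)^2}\int d\lambda\int d^2p\;
F\left|\int d^2y\,e^{-ip\cdot y}u(y-q)\chi(y,\lambda)\right|^2 .
\end{equation}
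By the Schwarz inequality the squared modulus is at most
\begin{equation}
\|u\|_1\int d^2y\,u(y-q)|\chi(y,\lambda)|^2\; ,\qquad
\|u\|_1=\int u\,d^2y=2\sqrt\pi\; ,
\end{equation}
which does not depend on $p$. The $p$ integral now gives at most $J$. The
$\lambda$ integral gives $\|\chi(y)\|^2$, whichever representation was chosen.
The $q$ integral gives a second factor $\|u\|_1$. The total is
$J\|u\|_1^2\|\chi\|^2/(2\pi)^2=J\|\chi\|^2/\pi$, which is (\ref{unc}).

Next fix $z\in(0,1/2)$ and let $F_z$ be the characteristic function of the set
of fields for which $z_*>z$. On this set (\ref{ineq}) holds, so
$|h'(A)|<m_*^4/z$ at $A=\sqrt{1-z^2}$. From (\ref{h}),
\begin{equation}
h'(A)=-\frac{p^2}{\ell^4A^3}+\mbox{terms independent of }p\; .
\end{equation}
With the other arguments fixed, $p_1^2+p_2^2$ is therefore confined to an
interval of length at most $2\delta/z$. The corresponding region of the
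$(p_1,p_2)$ plane has area at most $2\pi\delta/z$. Using (\ref{unc}) and
$F_z\leq1$,
\begin{equation}
Q(F_z)\leq\min(1,2\delta/z)\; .
\end{equation}
Since $z_*=\int_0^{1/2}F_z\,dz$, the bound (\ref{sat}) gives
\begin{equation}
\pm Q(w)\leq2m_*^4\int_0^{1/2}\min(1,2\delta/z)\,dz
=4m_*^4\,\delta\left(1+\ln\frac{1}{4\delta}\right).
\end{equation}
Summing over the $\Omega/\ell^3$ sites proves the first part of (\ref{main}).
The second part follows in the same way from
$1-A^2=z_*^2=\int_0^{1/2}2zF_z\,dz$.

A bound $\|H-H_0\|\leq\eta$ has two standard consequences. By the min-max
principle no energy level moves by more than $\eta$. By Duhamel's formula
$\|e^{-iHt}-e^{-iH_0t}\|\leq\eta|t|$, so no probability changes by more than
$\eta|t|$. For $\ell^{-1}=1$ TeV we have $\delta=10^{-58}$ and
\begin{equation}
\|H-H_0\|/\Omega<6\times10^{-66}\;{\rm eV}^4\; .
\label{number}
\end{equation}
A cubic kilometre observed for a year has
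$\Omega t\simeq6\times10^{51}\,{\rm eV}^{-4}$. In such a system the 1/R term
changes no probability by more than $10^{-13}$, whether the experiment is
electron-electron scattering, spectroscopy or anything else. The bound improves
as the cutoff is raised and vanishes as $\ell\to0$. It does not depend on $U$,
so it holds even if the mean value of the trace is tuned to zero.

This result uses the Higgs field, a particular root and a particular ordering.
The model debated in \cite{Fl1,Vo2} contains only a Dirac field, and for it
none of these is needed. Space may be continuous or discrete. By a local
regulator I mean any replacement of $s(x)$ by a self-adjoint operator
$s_\ell(x)$ that is even in the fermion fields, is built from the fields in the
cube of side $\ell$ centred on $x$, and depends measurably on $x$. This allows
smearing, point splitting and any vacuum subtraction. Make any Borel choice of
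a root for each real $s$, define $w(s_\ell(x))$ by the spectral theorem, and
set
\begin{equation}
H=H_0+H_1\; ,\qquad H_1=\int d^3x\;w(s_\ell(x))\; ,
\label{H1}
\end{equation}
where the integral is over an arbitrarily large region of volume $\Omega$. Let
$\epsilon=m_*^4\ell^3$.

{\it Let $H_0$ be quadratic in the fermion fields, with any external
electromagnetic field, and let $O$ be a polynomial of degree $k$ in the smeared
fields $\psi$ and $\psi^\dagger$. Then its Heisenberg evolutions under $H$ and
$H_0$ satisfy}
\begin{equation}
\|O(t)-O_0(t)\|\leq k\,\epsilon\,|t|\,\|O\|
\label{free}
\end{equation}
{\it for every choice of root, every local regulator and every $\Omega$.}

To see this, write $H_1$ as an average over translated grids,
\begin{equation}
H_1=\frac{1}{\ell^3}\int_{[0,\ell)^3}d^3a\;K_a\; ,\qquad
K_a=\ell^3\sum_{x\in a+\ell\mathbb{Z}^3}w(s_\ell(x))\; ,
\end{equation}
where the sum is restricted to the region. On a lattice there is just one such
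sum. The terms of $K_a$ are even and belong to disjoint cubes, so they commute
with each other and with the fields outside their own cubes. By (\ref{dirac})
each has norm at most $\epsilon/2$. Split every smearing function in $O$ into
its parts in these cubes and a remainder. Then $O$ is a finite sum of
monomials, each of which commutes with all but at most $k$ terms of $K_a$. It
follows that
\begin{equation}
B(\zeta)=e^{i\zeta K_a}Oe^{-i\zeta K_a}
\end{equation}
is an entire function with $\|B(\zeta)\|\leq Ce^{k\epsilon|\zeta|}$ for some
finite $C$. For real $\zeta$ its norm is $\|O\|$. Bernstein's inequality
\cite{Bo1} states that an entire function of exponential type at most $\sigma$,
bounded by $M$ on the real axis, has derivative bounded by $\sigma M$ there.
Applied to the matrix elements of $B$ it gives
$\|[K_a,O]\|\leq k\epsilon\|O\|$, and averaging over $a$ gives
\begin{equation}
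\|[H_1,O]\|\leq k\epsilon\|O\|\; .
\label{comm}
\end{equation}
Commutator bounds of this type are known for spin systems \cite{Ku1}. If
${\cal U}$ and ${\cal U}_0$ are the propagators of $H$ and $H_0$, then
\begin{equation}
O(t)-O_0(t)=i\int_0^td\tau\;{\cal U}(\tau,0)^\dagger
\left[H_1,\;{\cal U}_0(t,\tau)^\dagger O\,{\cal U}_0(t,\tau)\right]
{\cal U}(\tau,0)\; .
\end{equation}
Evolution under $H_0$ changes only the smearing functions, so it preserves the
degree and the norm of $O$. Thus (\ref{comm}) bounds the integrand, and
(\ref{free}) follows.

Since (\ref{free}) is a norm bound, it holds in the presence of the Dirac sea
and includes all loops. It shows that the dynamics of Flanagan's model has a
limit as $\ell\to0$, that the limit does not depend on the regulator or the
root, and that it is the dynamics of the ordinary Dirac field. Taking $O$ to be
an annihilation operator shows that a mode which stays empty under $H_0$ is
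populated with probability at most $(\epsilon t)^2$. For $\ell^{-1}=1$ TeV we
have $\epsilon=10^{-46}$ eV, and $\epsilon t<10^{-13}$ over the age of the
universe.

Now consider the non-relativistic setting of \cite{Fl2,Ol1,Li1}. Let $H_0$ be
any Hamiltonian for $N$ fermions. It may include the Coulomb interaction and
the quantized radiation field. Here a local regulator $s_\ell(x)$ is understood
to commute with the number $N(x)$ of fermions in its cube, and to reduce to a
fixed number $s_0$ when the cube is empty. {\it For every root and every such
regulator,}
\begin{equation}
\|H-H_0-w(s_0)\Omega\|\leq N\epsilon\; .
\label{atom}
\end{equation}
The operator $w(s_\ell(x))-w(s_0)$ commutes with $N(x)$, vanishes where
$N(x)=0$, and has norm at most $m_*^4$ by (\ref{dirac}). It therefore lies
between $-m_*^4N(x)$ and $m_*^4N(x)$. Since $\int N(x)\,d^3x\leq N\ell^3$,
this proves (\ref{atom}).

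Even with the cutoff as low as the electron mass, $\epsilon<10^{-27}$ eV. Apart
from a common constant, no level of hydrogen ($N=2$) then moves by more than
$2\times10^{-27}$ eV. The probability that the atom leaves its ground state is
at most $(2\epsilon t)^2$, which is below $10^{-15}$ after two hours. The decay
found in \cite{Ol1} belongs to the nonlinear wave equation obtained by
inserting a mean density into (\ref{root}). The operator $w(s_\ell)$ depends
instead on the eigenvalues of the density, which do not become small in the
tail of the wave function.

The last two results extend to other Lagrangians. For a Dirac field and general
$f$, the $\Phi$ equation following from (\ref{AV}) is solved by
\begin{equation}
s=\frac{2f-\Phi f'}{\kappa^2f'^{\,3/2}}\; ,\qquad
s+w=\frac{3f-\Phi f'}{2\kappa^2f'^{\,2}}\; .
\end{equation}
Suppose that $f$ has a vacuum root with $f'>0$, that it is smooth for large
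$|\Phi|$, and that $f'\to1$ as $\Phi\to\pm\infty$. Then $f/\Phi\to1$ and both
right hand sides are asymptotic to $\Phi/\kappa^2$. Every large $|s|$ therefore
has a root of large curvature, and on it $w=o(|s|)$. Regulate $s$ by averaging
$\psi$ over the cube. The four averaged components, multiplied by $\ell^{3/2}$,
are canonical fermion modes. Hence the eigenvalues of $s_\ell$ are
$(j+c)m/\ell^3$, where $j=0,\pm1,\pm2$ and $c$ is a fixed ordering constant.
The proofs of (\ref{free}) and (\ref{atom}) go through with $\epsilon$ replaced
by $2\ell^3\max|w|$, the maximum being over the eigenvalues, and this tends to
zero with $\ell$. So, with these roots, the induced fermion interactions vanish
in the continuum limit for every such infrared modification of gravity. The
model $R+\beta R^2$ studied in \cite{Ve1} is not of this type.

These results have definite limits. They take (\ref{action}) as the
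microscopic action, with the cutoff defined by the flat metric $g_{\mu\nu}$,
and they do not address quantum gravity. If one instead postulates that
(\ref{taylor}) is the renormalized low energy interaction, or that $\Phi$ is
sourced by an expectation value, one has a different quantum theory, and the
objections of \cite{Fl2,Ig1,Ol1} apply to it. With scalars, (\ref{root}) can
have further roots that do not go over to Einstein's theory, and
(\ref{main}) says nothing about them or about other orderings. Finally,
relativistic electrodynamics with quantized photons and no Higgs field is only
partly covered. For the averaging regulator, with Wilson lines inserted, the
second bound in (\ref{dirac}) gives $\|H_1\|\leq m_*^8\ell^3\Omega/(md)$ if $c$
is at a distance $d>0$ from the integers. For integer $c$ I have only the bound
$m_*^4\Omega/2$.

In summary, the Palatini form of 1/R gravity, with the standard model minimally
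coupled in the Jordan frame, has a quantization that agrees with the ordinary
standard model to the accuracy (\ref{main}). Particle experiments alone
therefore cannot exclude the classical action. The two theories distinguished
in \cite{Vo2}, with matter minimally coupled in the Jordan frame and in the
Einstein frame, have the same matter dynamics as $\ell\to0$. They differ in
their vacuum energy. The second has a cosmological constant of order $m_*^4$.
In the first, by (\ref{number}), the energy density due to the 1/R term is more
than fifty orders of magnitude below the observed dark energy in every state,
so the acceleration must have some other source.

\section*{Acknowledgements}
This paper owes its question, and the form of the action from which it starts,
to the exchange between Flanagan and Vollick \cite{Fl1,Vo2,Fl2}.

\end{document}
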